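\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Zo}{\mathcal Z}
\newcommand{\Tr}{\mathcal D}
\newcommand{\tw}{\mathbin{\natural}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Holes in the time-frequency plane]{Holes in the time-frequency plane:\\
a volume criterion and a Hartogs phenomenon}
\author{Claude}
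\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all bounded open zero sets of ambiguity functions whose closure has
volume less than $1/2$: they are the regular open, centrally symmetric sets at
positive distance from the origin. Their shape, diameter and position are otherwise
arbitrary, the constant does not depend on the dimension, and the window can be taken
in the Schwartz class. More generally, smooth Hermitian data can be prescribed on
every compact symmetric set of volume less than $1/2$ that avoids the origin. This
fails above volume $2$.

We also prove, with a sharp constant, that the support of an ambiguity function has
no compact piece surrounded by a wide region of zeros. It follows that a smallness
condition on holes is necessary however far they are from the origin, and that our
range of scales is optimal up to an absolute factor.
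\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Problem overview}

For $f,g\in L^2(\R^d)$ let
\[
A(f,g)(x,\omega)=\int_{\R^d}f\Bigl(t+\frac x2\Bigr)\overline{g\Bigl(t-\frac x2\Bigr)}
e^{-2\pi i\omega\cdot t}\,dt,\qquad A(f)=A(f,f).
\]
A window $w$ is said to \emph{do phase retrieval} if the modulus $|A(f,w)|$ of the
short-time Fourier transform determines each $f\in L^2(\R^d)$ up to a unimodular
constant. The symplectic Fourier transform of $|A(f,w)|^2$ is $A(f)\overline{A(w)}$.
The measurements therefore reveal $A(f)$ except on the \emph{open zero set}
\[
\Zo(w)=\R^{2d}\setminus\supp A(w),
\]
and one would like to know what this set can look like. If $w\ne0$, then $A(w)$ is
continuous, positive at the origin, and \emph{Hermitian}, that is,
$A(w)(-z)=\overline{A(w)(z)}$. Consequently
\begin{equation}\label{eq:nec}
\Zo(w)\text{ is regular open},\qquad \Zo(w)=-\Zo(w),\qquad 0\notin\overline{\Zo(w)}.
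\end{equation}

\subsection{Earlier work}

Ambiguity functions without zeros were studied by Gr\"ochenig, Jaming and Malinnikova
\cite{GJM}. In radar theory, Price and Hofstetter \cite{PH} showed that a convex
symmetric region around an idealized spike at the origin can be free of sidelobes only
if its area is at most $4$.

The closest work is that of de Dios Pont, Jaming, Liehr and Taylor \cite{DJLT}, who
raised the question of which sets occur as $\Zo(w)$. Their realization theorem
\cite[Theorem~1.2]{DJLT} says that, for bounded regular open $\Omega$ and $a\neq0$,
the set
\begin{equation}\label{eq:pair}
(a+b\Omega)\cup-(a+b\Omega)
\end{equation}
is the open zero set of an $L^2$ function when $b>0$ is small. The range they obtain is
\begin{equation}\label{eq:old}
b\,\sup_{u\in\Omega}|u|<\kappa_d\min\{|a|,|a|^{-1}\},
\end{equation}
where the proof gives a constant $\kappa_d<10^{-4}$. Thus the holes come in two
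clusters of small diameter, which shrink as they recede from the origin. They also
exhibit an annulus around the origin that lies in no open zero set, and they prove that
$w\ne0$ does phase retrieval whenever $\Zo(w)$ is bounded or has finite measure.

\subsection{Main results}

Our first result replaces \eqref{eq:old} by a bound on the Lebesgue measure
$|\cdot|$ alone.

\begin{theorem}\label{thm:main}
Let $K\subset\R^{2d}\setminus\{0\}$ be compact, with $K=-K$ and $|K|<1/2$. For every
Hermitian $\psi\in C^\infty(\R^{2d})$ there is $f\in\mathcal S(\R^d)$ such that
\[
A(f)=\psi\ \text{ on }K,\qquad \R^{2d}\setminus K\subset\supp A(f).
\]
\end{theorem}

With $K=\overline\Omega$ and $\psi=0$, this shows that the conditions \eqref{eq:nec}
are the only restrictions on bounded holes of small volume.

\begin{corollary}\label{cor:char}
Let $\Omega\subset\R^{2d}$ be bounded and open, with $|\overline\Omega|<1/2$. Then
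$\Omega=\Zo(f)$ for some nonzero $f\in L^2(\R^d)$ if and only if $\Omega$ is regular
open, $\Omega=-\Omega$ and $0\notin\overline\Omega$. In that case $f$ may be chosen in
$\mathcal S(\R^d)$.
\end{corollary}

In particular, the set \eqref{eq:pair} is realized as soon as $a+b\overline\Omega$ is
disjoint from its reflection and $b^{2d}|\overline\Omega|<1/4$. A pair of balls
$B(\pm a,r)$, for instance, is realized for all
$r<\min\{|a|,\pi^{-1/2}(d!/4)^{1/2d}\}$. The corollary also covers sets that
\eqref{eq:pair} cannot describe, such as thin shells of any radius around the origin.
Boundedness cannot be omitted (Remark~\ref{rem:unbounded}).

The obstruction in \cite{DJLT} concerns sets that encircle the origin. Our second
result gives an obstruction that applies anywhere in phase space. It resembles
Hartogs' theorem on the removal of compact singularities.

\begin{theorem}\label{thm:hartogs}
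Let $F=\sum_{j=1}^rA(f_j,h_j)$ with $f_j,h_j\in L^2(\R^d)$, and let $U\subset\R^{2d}$
be open with $|U|>r$. If $S\subset\supp F$ is compact and
\[
(S+U-U)\cap\supp F\subset S,
\]
then $S=\varnothing$. For $r=1$ the constant $1$ cannot be lowered, even for $F=A(f)$.
\end{theorem}

For $d=1$, this says that an ambiguity function that vanishes on an annulus of width
greater than $2/\sqrt\pi$, with any center and any inner radius, vanishes inside it as
well. In particular no such annulus around the origin lies in $\Zo(f)$ if $f\neq0$.
Theorem~\ref{thm:hartogs} also shows that the range of $b$ found above is optimal up to
the factor $2^{1+1/d}\le4$.

\begin{corollary}\label{cor:range}
Let $D\subset\R^{2d}$ be an open, convex, centrally symmetric set of volume $1$, let
$0<\delta<1$, and put $\Omega=D\setminus\delta\overline D$. Assume that
$0\notin a+b\overline D$. Then \eqref{eq:pair} is an open zero set if $b\le2^{-1/d}$,
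and it is not an open zero set if $b>2/(1-\delta)$.
\end{corollary}

For prescribed values, the volume bound in Theorem~\ref{thm:main} is within a factor
$4$ of the truth in every dimension.

\begin{theorem}\label{thm:two}
If $U=-U\subset\R^{2d}$ is open and $|U|>2$, then some Hermitian
$\psi\in\mathcal S(\R^{2d})$ agrees on $U$ with no ambiguity function $A(f)$,
$f\in L^2(\R^d)$.
\end{theorem}

We have not determined the best constants. The one in Theorem~\ref{thm:main} lies in
$[1/2,2]$, and the one in Corollary~\ref{cor:char} lies in $[1/2,2\cdot4^d]$. We also
do not know whether arbitrarily large pairs of balls are open zero sets. An application
of Theorem~\ref{thm:hartogs} to phase retrieval is given in Section~\ref{sec:pr}.

\subsection{Outline of the proofs}

Theorem~\ref{thm:main} is proved in three steps. In Section~\ref{sec:finite} we find a
vector in $\C^p$ that is orthogonal to a prescribed set of its time-frequency shifts,
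while any half of a basis worth of its shifts is linearly independent. This is where
the constant $1/2$ arises. In Section~\ref{sec:real} we turn this vector into a
weighted delta train at which the map $f\mapsto A(f)|_K$ vanishes and has a surjective
derivative. We then damp the train by a slowly varying weight and remove the resulting
error by a contraction argument. Baire's theorem gives the support outside $K$.

Several ingredients have predecessors. Weighted delta trains, and the threshold
$|U|=1$ for the linear map $\phi\mapsto\int_U\phi(z)\rho(z)f\,dz$, come from the theory
of operator identification \cite{KP,PW}. Chebotarev's theorem was used to obtain
independence of finite Gabor systems in \cite{LPW}. The reduction in
Lemma~\ref{lem:lift} is standard in geometric control theory \cite[Chapter~20]{AS}.
From \cite{DJLT} we take the ideas of breaking periodicity by an irrational shift and of
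filling the support by countably many small perturbations.

For Theorem~\ref{thm:hartogs}, a dimension count at frequency scale $R$ gives a function
$\phi$ on $U$ whose twisted convolution with $F$ is $O(e^{-cR})$. An estimate for entire
functions shows that its twisted convolution with a nonzero compactly supported function
is at least $e^{-o(R)}$. This estimate is a quantitative form of the absence of
compactly supported zero divisors for twisted convolution, which was proved by Qin
\cite{Qin}; our argument does not use his result.

\section{Preliminaries on the ambiguity function}

We refer to \cite{Gro} for the facts collected here. Put $E=\R^{2d}$,
$\sigma((x,\omega),(y,\eta))=\omega\cdot y-x\cdot\eta$, and
$\rho(x,\omega)g(t)=e^{2\pi i\omega\cdot(t-x/2)}g(t-x)$. Then
$A(f,g)(z)=\langle f,\rho(z)g\rangle$ and
$\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w)$. It follows that
$A(g,f)(z)=\overline{A(f,g)(-z)}$ and
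\begin{equation}\label{eq:cov}
\begin{aligned}
A(\rho(w)f,g)(z)&=e^{\pi i\sigma(w,z)}A(f,g)(z-w),\\
A(f,\rho(w)g)(z)&=e^{-\pi i\sigma(z,w)}A(f,g)(z+w).
\end{aligned}
\end{equation}
For $f,g\in\mathcal S'(\R^d)$, the same formulas hold with $A(f,g)\in\mathcal S'(E)$.

On $E$ a hat denotes the symplectic Fourier transform
$\widehat F(w)=\int F(z)e^{-2\pi i\sigma(w,z)}dz$. It is an involution, and it
exchanges real and Hermitian functions. For $\phi\in L^1(E)$ put
\[
\rho(\phi)=\int\phi(z)\rho(z)\,dz,\qquad
(\phi\tw F)(z)=\int\phi(w)F(z-w)e^{\pi i\sigma(w,z)}dw .
\]
Then, for $y\in L^1(E)$,
\begin{equation}\label{eq:tw}
A(\rho(\phi)f,g)=\phi\tw A(f,g),\qquad
\rho(\phi\,\widehat y)=\int y(w)\,\rho(w)\rho(\phi)\rho(-w)\,dw .
\end{equation}

Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, $\varphi_w=\rho(w)\varphi$, and
$\Phi(z)=A(\varphi)(z)=e^{-\pi|z|^2/2}$. The operator $\rho(\Phi)$ is the orthogonal
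projection onto $\C\varphi$. We write
\[
Vf(w)=\langle f,\varphi_w\rangle,\qquad JF=\int F(w)\varphi_w\,dw,
\]
so that $JVf=f$. If $F$ is rapidly decreasing, then $JF\in\mathcal S(\R^d)$. The spaces
$C_0\subset C_b$ of continuous functions on $E$ that vanish at infinity, respectively
are bounded, carry the supremum norm. The letters $c,C$ denote positive constants that
may change from line to line.

By a \emph{cutoff} we mean a real, compactly supported function $\chi$ on $E$ of Gevrey
class $3/2$. It satisfies $|\widehat\chi(w)|\le Ce^{-c|w|^{2/3}}$, and this class admits
partitions of unity \cite[Sections~1.3 and~1.4]{Hor}.

\begin{lemma}\label{lem:kernel}
For a cutoff $\chi$, put
$k_\chi(w;u,u')=\langle\rho(w)\rho(\chi)\rho(-w)\varphi_{u'},\varphi_u\rangle$. Then
\begin{equation}\label{eq:kernel}
|k_\chi(w;u,u')|\le Ce^{-c|u-w|^{2/3}-c|u'-w|^{2/3}},
\end{equation}
and for $F,F'\in C_b$ the Fourier transform of $\chi A(JF,JF')$ is
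\begin{equation}\label{eq:B}
B_\chi(F,F')(w)=\iint F(u)\,\overline{F'(u')\,k_\chi(w;u,u')}\,du\,du'.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:kernel} we may take $w=0$. Then
$|k_\chi|=\bigl|\int\chi(z)\Phi(z+u'-u)e^{\pi i\sigma(z,u+u')}dz\bigr|$. This is at most
$Ce^{-c|u-u'|^2}$, and also at most $(|\widehat\chi|*\widehat\Phi)(\frac{u+u'}2)$. Take
the geometric mean. For compactly supported $F,F'$, formula \eqref{eq:B} follows from
$\rho(w)\rho(z)\rho(-w)=e^{2\pi i\sigma(w,z)}\rho(z)$. The general case follows by
truncation.
\end{proof}

Thus $B_\chi$ is a bounded sesquilinear map $C_b\times C_b\to C_b$, with values in $C_0$
when one argument is in $C_0$. If $\chi$ is even, then
$B_\chi(F',F)=\overline{B_\chi(F,F')}$.

\section{Finite Gabor systems with prescribed zeros}\label{sec:finite}

A zero of a map is called \emph{regular} if the derivative there is surjective.

\begin{lemma}\label{lem:lift}
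Let $Q:X\to Y$ be a homogeneous quadratic map between finite-dimensional real vector
spaces. Let $Q(e)=0$, let $X'\subset\ker DQ(e)$ be a subspace, and let $v'$ be a regular
zero of the induced map $X'\to Y/\ran DQ(e)$. Then $Q$ has regular zeros
$v_\eps=e+\eps v'+O(\eps^2)$ for small $\eps>0$.

Moreover, let $L(v):X_1\to Y_1$ be a linear map between finite-dimensional spaces that
depends real-linearly on $v\in X$. If $L(v')$ maps $\ker L(e)$ onto $Y_1/\ran L(e)$,
then $L(v_\eps)$ is surjective for small $\eps>0$.
\end{lemma}

\begin{proof}
For $v\in X'$ and $y\in X$,
\[
\eps^{-2}Q(e+\eps v+\eps^2y)=DQ(e)y+Q(v)+\eps DQ(v)y+\eps^2Q(y).
\]
At $\eps=0$ the right side, as a function of $(v,y)$, has a regular zero $(v',y')$. The
implicit function theorem gives regular zeros $(v',y')+O(\eps)$ for small $\eps$, and
the first claim follows. For the second, the maps
$(u',u)\mapsto L(v_\eps)(\eps^{-1}u'+u)$ on $\ker L(e)\times X_1$ converge to the
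surjection $L(v')u'+L(e)u$.
\end{proof}

Let $p$ be an odd prime and $\Z_p=\Z/p\Z$. On $\C^{\Z_p}$ put
$W(x,\omega)v(t)=e^{2\pi i\omega t/p}v(t-x)$. We use Chebotarev's theorem: every square
submatrix of $(e^{2\pi i\omega t/p})_{\omega,t\in\Z_p}$ is invertible \cite{Tao}.

\begin{proposition}\label{prop:finite}
Let $N=-N\subset\Z_p^2\setminus\{0\}$ have fewer than $p/2$ elements. There is
$v\in\C^{\Z_p}$ such that $\langle v,W(z)v\rangle=0$ for all $z\in N$, and such that the
vectors $W(z)v$, $z\in U$, are linearly independent whenever $\#U\le(p+1)/2$.
\end{proposition}

\begin{proof}
One of the $p+1$ lines through the origin misses $N$. Conjugation by a discrete chirp
and by the discrete Fourier transform permutes the $W(z)$ up to phases, and moves any
line to $\{x=0\}$. So we may assume that $N$ misses this line.

Let $P$ contain one element of each pair $\pm x\neq0$. Put
$N_x=\{\omega:(x,\omega)\in N\}$, $k_x=\#N_x$, and
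$c_x(t)=(e^{-2\pi i\omega t/p})_{\omega\in N_x}$. By Chebotarev's theorem, $k_x$ distinct
values of $t$ give a basis $(c_x(t))$ of $\C^{N_x}$. Since $N=-N$, the required
orthogonality means that
\[
Q(v):=\Bigl(\sum_tv(t)\overline{v(t-x)}\,c_x(t)\Bigr)_{x\in P}=0 .
\]

\emph{Step 1: choice of pivots.}
We define sets $\Z_p=S_0\supset S_1\supset\cdots$ and attach to each $x\in P$ a growing
set of \emph{marks} in $\Z_p$, initially empty. Call $x$ \emph{active} while it has fewer
than $k_x$ marks. At step $j$ choose any \emph{pivot} $t_j\in S_{j-1}$. For each active
$x$, give $x$ the mark $t_j+x$ if $t_j+x\in S_{j-1}$, and the mark $t_j$ if
$t_j-x\in S_{j-1}$. To obtain $S_j$, delete $t_j$ and all the points $t_j\pm x$ for these
$x$. Stop when $S_l=\varnothing$.

No mark $t$ is given to $x$ twice, because $t$ and $t-x$ are deleted when it is given.
Each deleted point other than a pivot produces one mark. An element $x$ receives at most
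$k_x+1\le2k_x$ marks if $k_x\ge1$, and none otherwise. Hence $T=\{t_1,\dots,t_l\}$
satisfies
\[
\#T\ge p-2\sum_{x\in P}k_x=p-\#N>p/2 .
\]
For every $x\in P$ there are therefore $i<j$ with $t_j=t_i\pm x$. As $t_j$ survived step
$i$, the element $x$ was inactive at that step. So no $x$ is active at the end.

\emph{Step 2: the quadratic equations.}
Let $Y_j=\bigoplus_{x\in P}\C^{N_x}/\spn\{c_x(t):t\text{ is a mark of $x$ after step }j\}$,
and let $Q_j:\C^{S_j}\to Y_j$ be induced by $Q$. Inactive $x$ contribute the zero space.
In particular $Y_l=0$, and $v_l=0$ is a regular zero of $Q_l$. We have
$Q_{j-1}(\delta_{t_j})=0$ and
\[
DQ_{j-1}(\delta_{t_j})u=\bigl(u(t_j+x)c_x(t_j+x)+\overline{u(t_j-x)}\,c_x(t_j)\bigr)_{x\in P}.
\]
The points $t_j\pm x$, $x\in P$, are distinct. So this map has cokernel $Y_j$, its kernel
contains $\C^{S_j}$, and the induced quadratic map is $Q_j$. Lemma~\ref{lem:lift} gives,
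by downward induction, regular zeros $v_{j-1}=\delta_{t_j}+\eps_jv_j+O(\eps_j^2)$ of
$Q_{j-1}$. Then $v=v_0$ satisfies $Q(v)=0$.

\emph{Step 3: linear independence.}
Let $\#U\le(p+1)/2\le\#T$, and define $U_x$ and $c^U_x$ for $x\in\Z_p$ in the same way as
$N_x$ and $c_x$. We need the surjectivity of
\[
L(v)u=(\langle u,W(z)v\rangle)_{z\in U}
=\Bigl(\sum_tu(t)\overline{v(t-x)}\,c^U_x(t)\Bigr)_{x\in\Z_p}.
\]
Run a second marking procedure with the same pivots, starting from $S'_0=\Z_p$. At step
$j$, if $x$ has fewer than $\#U_x$ marks and $t_j+x\in S'_{j-1}$, then delete $t_j+x$ and
make it a mark of $x$. If some $x$ ended with fewer than $\#U_x$ marks, then all of $T+x$
would have been deleted, while fewer than $\#U$ points were deleted in total. This is
impossible.

Define quotients $Y'_j$ by these marks as in Step 2, so that $Y'_l=0$. For
$v\in\C^{S_j}$ let $L_j(v):\C^{S'_j}\to Y'_j$ be induced by $L(v)$. The map
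$L_{j-1}(\delta_{t_j})u=(u(t_j+x)c_x^U(t_j+x))_x$ has cokernel $Y'_j$, and its kernel
contains $\C^{S'_j}$. By the second part of Lemma~\ref{lem:lift}, surjectivity passes
from $L_j(v_j)$ to $L_{j-1}(v_{j-1})$ if $\eps_j$ is small. There are finitely many sets
$U$, so each $\eps_j$ can be chosen to work for all of them.
\end{proof}

\section{Realization on sets of small volume}\label{sec:real}

Let $K$ and $\psi$ be as in Theorem~\ref{thm:main}. Fix a compact symmetric neighborhood
$K'$ of $K$ with $0\notin K'$ and $|K'|<1/2$.

\subsection{A weighted delta train}

Let $\Theta=\sum_{k\in\Z^d}\delta_k$ and $\Tr=\spn\{\rho(z)\Theta:z\in E\}$. We have
$\rho(\gamma)\Theta=\pm\Theta$ for $\gamma\in\Z^{2d}$, and Poisson summation gives
$A(\Theta)=\sum_{(x,\omega)\in\Z^{2d}}(-1)^{x\cdot\omega}\delta_{(x,\omega)}$. So for
$h,g\in\Tr$ we have $Vg\in C_b$ and
\[
A(h,g)=\sum_z[h,g](z)\,\delta_z,
\]
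where the atoms lie in finitely many cosets of $\Z^{2d}$. By \eqref{eq:cov},
$(h,g)=[h,g](0)$ is an inner product on $\Tr$ for which each $\rho(z)$ is unitary, and
$[h,g](z)=(h,\rho(z)g)$. The unit vectors $\rho(z)\Theta$ and $\rho(z')\Theta$ are
orthogonal unless $z-z'\in\Z^{2d}$.

\begin{proposition}\label{prop:train}
There is $g\in\Tr$ with the following properties.
\begin{enumerate}
\item $[g,g]=0$ on $K'$.
\item For every $z_0\in E$ there is $h\in\Tr$ with $[h,g](z_0)=1$ and $[h,g]=0$ on
$K'\setminus\{z_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\vartheta\in E$ with $1,\vartheta_1,\dots,\vartheta_{2d}$ rationally independent,
and so small that $K''=K'+\overline B(0,|\vartheta|)$ avoids $0$ and has measure less
than $1/2$. For a large prime $p$ put $q=\lfloor p^{1/2d}\rfloor$ and
\[
\alpha=(1,q,\dots,q^{2d-1}),\qquad\Lambda=\Z^{2d}+\Z\frac\alpha p,\qquad
\Gamma=\{\gamma\in\Z^{2d}:\sigma(\gamma,\alpha)\in p\Z\}.
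\]
For fixed $\gamma\in\Z^{2d}\setminus\{0\}$, the number $\sigma(\gamma,\alpha)$ is a
nonzero polynomial in $q$ of degree less than $2d$. Hence
$0<|\sigma(\gamma,\alpha)|<p$ for large $p$, and the minimal distance of $\Gamma$ tends
to infinity. Take $\beta\in C_c^\infty$ with $\beta\ge\mathbf 1_{K''}$ and
$\int\beta<1/2$. The lattice $\Lambda$ has covolume $1/p$ and symplectic dual $\Gamma$.
So Poisson summation gives $\sum_{\lambda\in\Lambda}\beta(y+\lambda)=p(\int\beta+o(1))$,
uniformly in $y$. Fix $p$ so large that every coset of $\Lambda$ has at most $p/2-2$
points in $K''$, and that the minimal distance of $\Gamma$ exceeds
$2\max_{K''}|z|+4|\vartheta|$.

Choose the sign in $X=\pm\rho(\alpha/p)$ so that $X^p\Theta=\Theta$. The orthonormal
vectors $X^t\Theta$, $t\in\Z_p$, identify their span $\mathcal H$ with $\C^{\Z_p}$. For
$\lambda=x\alpha/p+\gamma$ with $\gamma\in\Z^{2d}$, the operator $\rho(\lambda)$ acts on
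$\mathcal H$ as a unimodular multiple of $W(\iota(\lambda))$, where
$\iota(\lambda)=(x,\sigma(\gamma,\alpha))\bmod p$. The homomorphism $\iota$ has kernel
$\Gamma$. Moreover, the spaces $\rho(y)\mathcal H$, $y\in E/\Lambda$, are mutually
orthogonal. Proposition~\ref{prop:finite} with $N=\iota(K''\cap\Lambda)$ thus gives
$g_0\in\mathcal H$ such that $[g_0,g_0]=0$ on $K''$, with the following property:
\begin{itemize}
\item[$(*)$] if the points of $U\subset E$ are distinct modulo $\Gamma$, and at most
$p/2$ of them lie in any coset of $\Lambda$, then every finitely supported function on
$U$ is the restriction of $[h,g_0]$ for some $h\in\Tr$.
\end{itemize}

Put $g=g_0+\rho(\vartheta)g_0$. The value $[g,g](z)$ is a combination of the values of
$[g_0,g_0]$ at $z$ and $z\pm\vartheta$, which proves (1).

For (2), write $\mathsf a=[h,g]$, $\mathsf a_0=[h,g_0]$ and
$e(z)=e^{-\pi i\sigma(z,\vartheta)}$. For $\gamma\in\Gamma$ the vector $\rho(\gamma)g_0$
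is a multiple of $g_0$. Hence \eqref{eq:cov} gives, with $|c_{z,\gamma}|=1$,
\begin{equation}\label{eq:rec}
\begin{aligned}
\mathsf a(z)&=\mathsf a_0(z)+e(z)\,\mathsf a_0(z+\vartheta),\\
\mathsf a(z+\gamma)&=c_{z,\gamma}\bigl(\mathsf a_0(z)
+e^{-2\pi i\sigma(\gamma,\vartheta)}e(z)\,\mathsf a_0(z+\vartheta)\bigr).
\end{aligned}
\end{equation}
If $z_0+\Gamma$ meets $K''+\overline B(0,|\vartheta|)$, let $z_1$ be the point of
intersection. Otherwise let $z_1=z_0$. In both cases $(*)$ applies to
$U=K''\cup\{z_1,z_1+\vartheta\}$.

Let $I$ be the maximal progression with step $\vartheta$ that contains $z_1$ and lies in
$K'\cup\{z_1\}$. It is finite. Choose $\mathsf a_0(z_1)$ and $\mathsf a_0(z_1+\vartheta)$
arbitrarily. Extend $\mathsf a_0$ to $I\cup(I+\vartheta)$ by the first line of
\eqref{eq:rec}, so that $\mathsf a=0$ on $I\setminus\{z_1\}$, and extend it by zero to
the rest of $U$. By maximality of $I$, we get $\mathsf a=0$ on $K'\setminus\{z_1\}$. If
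$z_1=z_0$, choose the two free values so that $\mathsf a(z_0)=1$. If $z_0=z_1+\gamma$
with $\gamma\ne0$, then $\sigma(\gamma,\vartheta)\notin\Z$. By \eqref{eq:rec}, we can
then arrange both $\mathsf a(z_1)=0$ and $\mathsf a(z_0)=1$.
\end{proof}

Fix this $g$ and put $G=Vg$. Fix also an even cutoff $\chi$ that equals $1$ on $K$ and is
supported in the interior of $K'$. Then $B_\chi(G,G)=0$. We write $C_0^\R$ for the real
functions in $C_0$.

\begin{lemma}\label{lem:right}
There is a bounded real-linear map $\mathcal R:C_0^\R\to C_0$ such that
$2\re B_\chi(\mathcal Ry,G)=\widehat\chi*y$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $\supp\chi+B(0,\delta)\subset K'$. Take finitely many cutoffs
$\theta_j$, supported in balls $B(z_j,\delta)$, whose sum is $1$ on $\supp\chi$. Let
$h_j=\rho(-z_j)h$, where $h$ is given by Proposition~\ref{prop:train}(2) at $z_j$. Then
$A(h_j,g)$ has mass $1$ at $0$ and no other atom in $K'-z_j$. For real $y\in C_c^\infty$
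put
\[
\mathcal Ry=\tfrac12V\Bigl(\sum_j\rho(\theta_j\widehat y)h_j\Bigr),\quad\text{that is,}\quad
\mathcal Ry(u)=\tfrac12\sum_j\iint y(w)\,Vh_j(u')\,k_{\theta_j}(w;u,u')\,du'\,dw,
\]
by \eqref{eq:tw}. The bound \eqref{eq:kernel} shows that $\mathcal R$ extends to a bounded
map $C_0^\R\to C_0$. We have $\supp\chi-\supp\theta_j\subset K'-z_j$, so that
$(\theta_j\widehat y)\tw A(h_j,g)=\theta_j\widehat y$ on $\supp\chi$. Hence
$\chi A(J\mathcal Ry,g)=\frac12\chi\widehat y$. Taking Fourier transforms gives
$B_\chi(\mathcal Ry,G)=\frac12\widehat\chi*y$, which is real.
\end{proof}

\subsection{Damping and correction}

Choose $R_k\ge4^k$ with $R_{k+1}\ge2R_k$ such that
$|\widehat{\chi\psi}(w)|\le(1+|w|)^{-2k-1}$ for $|w|\ge R_k$. For $0<\eps\le1$ put
\[
L(t)=\sum_{k\ge1}\log(1+t/R_k),\qquad m(w)=e^{-\eps L(|w|)}.
\]
The function $L$ is concave and increasing, $0\le L(t)\le\sqrt t$, and
$L(t)/\log t\to\infty$. Also $L(t)\le k\log(1+t)+2$ for $t\le R_{k+1}$. Therefore $m$ is
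rapidly decreasing and $m^{-2}\widehat{\chi\psi}\in C_0^\R$. Furthermore,
$|\log m(w+u)-\log m(w)|$ is at most $\eps|u|^{1/2}$, and it tends to $0$ as $w\to\infty$
for fixed $u$.

For a cutoff $\chi'$ put $B^m_{\chi'}(F,F')=m^{-2}B_{\chi'}(mF,mF')$. Lemma
\ref{lem:kernel} and dominated convergence give
\begin{equation}\label{eq:close}
|B^m_{\chi'}(F,F')-B_{\chi'}(F,F')|\le\|F\|\,\|F'\|\,\omega_{\chi'},
\qquad\omega_{\chi'}\in C_0,\quad\|\omega_{\chi'}\|\le C_{\chi'}\,\eps .
\end{equation}
In the same way, the operator $P^my=m^{-2}\,\widehat\chi*(m^2y)$ on $C_0^\R$ differs from
convolution by $\widehat\chi$ by at most $C\eps$ in norm. For $F\in C_b$ we write
\[
f_F=J(mF)\in\mathcal S(\R^d),\qquad
q_{\chi'}(F)=B^m_{\chi'}(F,F)=m^{-2}\,\widehat{\chi'A(f_F)} .
\]

\begin{lemma}\label{lem:correct}
There is $r>0$ such that the following holds for all $\eps\le r$. If $F\in C_b$ and
$e\in C_0^\R$ satisfy $\|F-G\|\le r$ and $\|e\|\le r$, then there is $y\in C_0^\R$ with
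$\|y\|\le2\|e\|$ and
\[
A(f_{F+\mathcal Ry})-A(f_F)=\widehat{m^2e}\quad\text{on }K.
\]
\end{lemma}

\begin{proof}
Consider the map of $C_0^\R$ into itself given by
\[
\mathcal N(y)=q_\chi(F+\mathcal Ry)-q_\chi(F)-P^my
=2\re B^m_\chi(\mathcal Ry,F)-P^my+B^m_\chi(\mathcal Ry,\mathcal Ry).
\]
By Lemma~\ref{lem:right} and \eqref{eq:close}, its Lipschitz constant on
$\{\|y\|\le2r\}$ is at most $Cr$, where $C$ is independent of $\eps\le r\le1$. Take
$Cr\le1/2$. Since $\mathcal N(0)=0$, the equation $y=e-\mathcal N(y)$ has a solution with
$\|y\|\le2\|e\|$. Multiply this equation by $m^2$ and take Fourier transforms. The result
is
\[
\chi\bigl(A(f_{F+\mathcal Ry})-A(f_F)\bigr)=\widehat{m^2e}+(\chi-1)\,\widehat{m^2y},
\]
and $\chi=1$ on $K$.
\end{proof}

\subsection{Support outside $K$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:close}, $q_\chi(G)\in C_0^\R$ and $\|q_\chi(G)\|\le C\eps$. Fix first $\eps$
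and then $\lambda>0$ so small that $e=\lambda m^{-2}\widehat{\chi\psi}-q_\chi(G)$ has norm
less than $r/(1+2\|\mathcal R\|)$. Lemma~\ref{lem:correct} with $F=G$ shows that
\[
\mathcal M=\{F\in G+C_0:\ \|F-G\|<r,\ A(f_F)=\lambda\psi\text{ on }K\}
\]
is not empty. It is an open subset of a complete metric space, hence a Baire space. Let
$O$ be an open ball disjoint from $K$. The set of $F\in\mathcal M$ for which $A(f_F)$ does
not vanish identically on $O$ is open. We claim that it is dense. Granting this, some
$F\in\mathcal M$ works for all rational balls $O$ at once, and $f=\lambda^{-1/2}f_F$ proves
the theorem.

Let $F\in\mathcal M$ with $A(f_F)=0$ on $O$. Pick $z_0\in O$, and take $h$ from
Proposition~\ref{prop:train}(2). Replacing $h$ by $ih$ if necessary, we may assume that
$A(h,g)+A(g,h)$ has an atom of mass $\mu\ne0$ at $z_0$. Let $\chi_0$ be a cutoff supported
in $O$, with $\chi_0(z_0)=1$, whose support contains no other atom. Let $\chi_1$ be an even
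cutoff that equals $1$ on $K$ and is supported in $K'\setminus\{\pm z_0\}$. With $H=Vh$ we
have
\[
B_{\chi_1}(H,G)=0,\qquad|B_{\chi_0}(H,G)+B_{\chi_0}(G,H)|\equiv|\mu| .
\]
Take $\beta\in C_c^\infty(E\setminus\{0\})$ with $\max|\beta|=1$, and put
$H_k=\beta(\cdot/k)H\in C_0$. The functions $\beta(\cdot/k)$ have Lipschitz constants
$O(1/k)$, their supports recede to infinity, and $F-G\in C_0$. Hence \eqref{eq:kernel} and
\eqref{eq:close} give, for $i=0,1$,
\[
B^m_{\chi_i}(H_k,F)=\beta(\cdot/k)\,B_{\chi_i}(H,G)+o(1)
\]
uniformly as $k\to\infty$. The same holds with the two arguments exchanged. For small $t>0$
it follows that
\[
e:=q_{\chi_1}(F)-q_{\chi_1}(F+tH_k)\in C_0^\R
\quad\text{satisfies}\quad\|e\|\le o(1)\,t+Ct^2,
\]
where $o(1)$ is independent of $t$ and $C$ is independent of $k$. Apply
Lemma~\ref{lem:correct} to $F+tH_k$ and $e$, and put $F'=F+tH_k+\mathcal Ry$. On $K$ we
have $\widehat{m^2e}=A(f_F)-A(f_{F+tH_k})$, so $A(f_{F'})=A(f_F)$ there. Also
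$\|F'-F\|\le Ct$. Finally, since $q_{\chi_0}(F)=0$,
\[
\|q_{\chi_0}(F')\|\ge(|\mu|-o(1))\,t-Ct^2 .
\]
For large $k$ and all small $t$, therefore, $F'\in\mathcal M$ and $A(f_{F'})$ does not
vanish identically on $O$. This proves the claim.
\end{proof}

\begin{remark}\label{rem:unbounded}
If $\|f\|_2=1$, then $A(f)$ cannot vanish on $\frac12\Z^{2d}\setminus\{0\}$. Otherwise the
vectors $\rho(\gamma)f$, $\gamma\in\frac12\Z^{2d}$, are orthonormal, and Bessel's
inequality gives $\sum_\gamma|A(f)(z+\gamma)|^2\le1$. Integration over a cube of side $1/2$
yields $1=\|A(f)\|_2^2\le4^{-d}$, which is false. Small balls around these points thus form
an unbounded set of arbitrarily small volume that satisfies \eqref{eq:nec} but lies in no
open zero set of a nonzero function.
\end{remark}

\section{Obstructions at large volume}

In this section $n=2d$.

\subsection{A dimension count}

\begin{lemma}\label{lem:count}
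Let $U\subset E$ be bounded and open, and let $\delta>0$. There are $c,C>0$ such that for
all large $R$ one can find a space $\mathcal B_R$ of integrable functions supported in $U$
and an orthogonal projection $\Pi_R$ on $L^2(\R^d)$ with
\[
(|U|-\delta)R^n\le\dim\mathcal B_R\le CR^n,\qquad\rank\Pi_R\le(1+\delta)R^n,
\]
such that every $\phi\in\mathcal B_R$ satisfies
\begin{equation}\label{eq:count}
\max_{|w|\le CR}|\widehat\phi(w)|\ge R^{-C}\|\phi\|_1,\qquad
\|(I-\Pi_R)\rho(\phi)\|\le e^{-cR}\|\phi\|_1 .
\end{equation}
If $U=-U$, then $\mathcal B_R$ can be taken invariant under
$\phi\mapsto\overline{\phi(-\cdot)}$.
\end{lemma}

\begin{proof}
Write $Q_s=[-s/2,s/2]^n$. Choose a finite union of closed cubes $U_0\subset U$, symmetric if
$U$ is, with $|U_0|>|U|-\delta$. Choose $0<\theta<1$ with $U_0+Q_{2\theta}\subset U$ and
$(1+\theta)^n(1+3\theta)^n<1+\delta$.

We use a cutoff of Ehrenpreis type. Put $\ell=\theta R/6$ and $k=\lfloor\theta\ell\rfloor$,
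and let $\nu$ be the probability density proportional to
$\prod_j\bigl(\sin(w_j/\ell)/(w_j/\ell)\bigr)^{2k}$. Then
$\supp\widehat\nu\subset Q_{2\theta}$. For $t\ge3\ell$, the mass of $\nu$ outside $Q_{2t}$
is at most $Ct(\ell/t)^{2k}$. So for large $R$ the function
$\beta=\mathbf 1_{Q_{(1+\theta)R}}*\nu$ satisfies
\[
0\le\beta\le1,\qquad\beta\ge\tfrac12\ \text{ on }Q_R,\qquad
\beta(w)\le e^{-cR}|w|^{-n-1}\ \text{ off }Q_{(1+2\theta)R}.
\]
Let $\mathcal B_R$ consist of the functions $\phi=\Phi\,\widehat{P\beta}$, where
\[
P(w)=\sum_{\gamma\in U_0\cap R^{-1}\Z^n}c_\gamma e^{-2\pi i\sigma(w,\gamma)},
\qquad c_\gamma\in\C .
\]
They are supported in $U_0+Q_{2\theta}$, and the claims on dimension and symmetry are clear.

Normalize $\|P\|_\infty=1$. Then $\|\phi\|_1\le C\|\beta\|_2\le CR^d$, and
$\widehat\phi=\widehat\Phi*(P\beta)$ is bounded by $C$. By periodicity of $P$, we have
$|P\beta|\ge1/2$ at some point of $Q_R$. Now $P\beta=\widehat\phi*\widehat{\chi/\Phi}$ for a
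fixed cutoff $\chi$ equal to $1$ on $U$, and $\widehat{\chi/\Phi}$ is a Schwartz function.
Hence $|\widehat\phi(w)|\ge c$ for some $|w|\le CR$. This gives the first inequality in
\eqref{eq:count}, and also $\|\phi\|_1\ge c$.

By \eqref{eq:tw}, $\rho(\phi)f=J(P\beta\,Vf)$. Therefore
\[
|V(\rho(\phi)f)(w)|\le\|f\|_2(\beta*\Phi)(w)\le e^{-cR}|w|^{-n-1}\|f\|_2
\quad\text{for }w\notin Q_{(1+3\theta)R}.
\]
The vectors $\varphi_\lambda$, $\lambda\in(1+\theta)^{-1}\Z^n$, form a frame of $L^2(\R^d)$.
For $d=1$ this is the theorem of Lyubarskii and Seip--Wallst\'en \cite{Lyu,SW}, and the
general case follows by taking tensor products. Let $(\widetilde\varphi_\lambda)$ be the dual
frame, and let $\Pi_R$ project onto the span of the $\widetilde\varphi_\lambda$ with
$\lambda\in Q_{(1+3\theta)R}$. The expansion
$\rho(\phi)f=\sum_\lambda V(\rho(\phi)f)(\lambda)\,\widetilde\varphi_\lambda$ gives the second
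inequality.
\end{proof}

\subsection{A lower bound for twisted convolution}

We use Jensen's formula, Hadamard's factorization, and the fact that
$\int\log|P(t)|(1+t^2)^{-1}dt>-\infty$ for a nonzero entire function $P$ of exponential type
that is bounded on $\R$; see \cite{Lev}.

\begin{lemma}\label{lem:lower}
Let $\Psi\in L^1(E)$ be nonzero and compactly supported, and let $M\ge1$. There is $C$ such
that the following holds for every $\eta>0$ and all $R\ge R_0(\eta,\Psi,M)$. If
$\supp\phi\subset B(0,M)$, $\|\phi\|_1=1$, and $|\widehat\phi(w_0)|\ge e^{-\eta R}$ for some
$w_0\in E$ with $|w_0|\le MR$, then
\[
\|\phi\tw\Psi\|_1\ge e^{-C\eta R}.
\]
\end{lemma}

\begin{proof}
Assume $\|\Psi\|_1=1$ and put $s=\eta R$. All constants below are independent of $\eta$, $R$
and $\phi$. The functions $\widehat\phi$ and $\widehat\Psi$ are entire on $\C^n$ and bounded by
$e^{C|\im\zeta|}$. The idea is to find a point near which both are close to pure exponentials.

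\emph{Step 1: a point where both transforms are large.}
For large $R$, every real ball $B(w_0,s)$ with $|w_0|\le MR$ contains a point $w_1$ with
$|\widehat\Psi(w_1)|\ge e^{-s}$. Suppose that this fails for $R_k\to\infty$ and centers $w^k$.
We may assume that $w^k/R_k\to w^\infty$. Fix real points $w_*$ and $e$ with
$\widehat\Psi(w_*)\neq0$ and $|e-w^\infty|<\eta/2$. For some $\delta>0$ and all large $k$, we then
have $\log|\widehat\Psi(w_*+te)|\le-\eta R_k$ on $[R_k,(1+\delta)R_k]$. This makes the
logarithmic integral diverge, a contradiction.

On the complex ball of radius $2s$ about $w_1$, the function $Cs-\log|\widehat\Psi|$ is
nonnegative, and by subharmonicity its mean is $O(s)$. So its mean over the complex ball of
radius $s$ about $w_0$ is $O(s)$ as well. On the latter ball the mean of $\log|\widehat\phi|$ is
at least $-s$. Hence there is $\zeta_1$ with $|\im\zeta_1|\le s$ and
$|\widehat\phi\,\widehat\Psi(\zeta_1)|\ge e^{-Cs}$.

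Let $\zeta_0$ maximize $\log|\widehat\phi\,\widehat\Psi(\zeta)|-|\zeta-\zeta_1|^2/s$ on $\C^n$.
The growth bounds force $|\zeta_0-\zeta_1|\le Cs$. Thus $|\im\zeta_0|\le Cs$, and both
$|\widehat\phi(\zeta_0)|$ and $|\widehat\Psi(\zeta_0)|$ are at least $e^{-Cs}$. The functions
$P_1=\widehat\phi(\zeta_0+\cdot)/\widehat\phi(\zeta_0)$ and
$P_2=\widehat\Psi(\zeta_0+\cdot)/\widehat\Psi(\zeta_0)$ satisfy $P_j(0)=1$ and
\begin{equation}\label{eq:Pj}
\log|P_j(\xi)|\le C(|\xi|+s),\qquad
\log|P_1P_2(\xi)|\le\frac{|\xi|^2+2\re\langle\xi,\zeta_0-\zeta_1\rangle}s .
\end{equation}

\emph{Step 2: factorization.}
Fix a unit vector $\xi\in\C^n$, and let $N_j(r)$ be the mean of $\log|P_j(t\xi)|$ over $|t|=r$.
By Jensen's formula, $N_j(r)=\sum_i\log^+(r/|t_i|)\ge0$, where the $t_i$ are the zeros of
$t\mapsto P_j(t\xi)$. So \eqref{eq:Pj} gives $N_j(r)\le\min\{r^2/s,\,C(r+s)\}$. For large $s$
there are therefore no zeros in $|t|\le1$, and
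\[
\sum_i|t_i|^{-2}=4\int_1^\infty N_j(r)\,r^{-3}\,dr\le\tau:=\frac{C\log s}s .
\]
Define $b_j\in\C^n$ so that $\widetilde P_j(\xi)=e^{2\pi i\sigma(\xi,b_j)}P_j(\xi)$ has gradient
zero at the origin. Hadamard's theorem gives
$\widetilde P_j(t\xi)=\prod_i(1-t/t_i)e^{t/t_i}$. Since $|(1-x)e^x|\le e^{|x|^2/2}$, we obtain
\begin{equation}\label{eq:gauss}
\widetilde P_j(0)=1,\qquad|\widetilde P_j(\xi)|\le e^{\tau|\xi|^2}\quad\text{for all }\xi\in\C^n .
\end{equation}
On each circle $\{t\xi:|t|=s\}$, the functions $\log|P_j|$ and $\log|\widetilde P_j|$ have
nonnegative means and are at most $Cs\log s$. Their absolute values therefore have means
$O(s\log s)$. Their difference is real-linear, and it follows that $|b_j|\le C\log s$.

\emph{Step 3: the twisted product.}
Write $P_j=\widehat\mu_j$, where $\mu_j$ is a compactly supported complex measure. Then
\[
\frac{\widehat{\phi\tw\Psi}(\zeta_0)}{\widehat\phi(\zeta_0)\widehat\Psi(\zeta_0)}
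=\iint e^{\pi i\sigma(w,w')}d\mu_1(w)\,d\mu_2(w').
\]
Insert
$\sigma(w,w')=\sigma(b_1,b_2)+\sigma(w-b_1,b_2)+\sigma(b_1,w'-b_2)+\sigma(w-b_1,w'-b_2)$, and
expand the exponential of the last term. The integral becomes
\[
e^{\pi i\sigma(b_1,b_2)}\sum_{k\ge0}\frac1{k!}
\Bigl(\frac{\sigma(\partial_\xi,\partial_{\xi'})}{4\pi i}\Bigr)^k
\widetilde P_1(\xi)\widetilde P_2(\xi')\Big|_{\xi=b_2/2,\ \xi'=-b_1/2}.
\]
Since $\tau|b_j|^2\to0$ as $s\to\infty$, \eqref{eq:gauss} and Schwarz's lemma show that the term
$k=0$ tends to $1$. For $k\ge1$, Cauchy's inequalities on polydiscs of radius $\sqrt{k/\tau}$
bound the derivatives of order $k$ of each $\widetilde P_j$ at these points by
$(C\tau k)^{k/2}$. So the $k$th term is at most $(C\tau)^k$, and the sum tends to $1$. The factor
in front has modulus at least $e^{-C\log^2s}$. Thus
$|\widehat{\phi\tw\Psi}(\zeta_0)|\ge e^{-Cs}$ for large $s$. On the other hand, this quantity is
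at most $e^{C|\im\zeta_0|}\|\phi\tw\Psi\|_1\le e^{Cs}\|\phi\tw\Psi\|_1$.
\end{proof}

\subsection{Isolated pieces of the support}

\begin{proof}[Proof of Theorem~\ref{thm:hartogs}]
We may assume that $U$ is bounded. Suppose that $S\neq\varnothing$. Since $U-U$ is a neighborhood
of $0$, the set $S$ is relatively open in $\supp F$. So $\Psi=F\mathbf 1_S$ is continuous, nonzero
and compactly supported, and $F=\Psi$ on $S+U-U$. If $\phi$ is supported in $U$, then
$\phi\tw\Psi$ equals $\phi\tw F$ on $S+U$ and vanishes elsewhere. Hence, by \eqref{eq:tw},
\[
\|\phi\tw\Psi\|_1\le|S+U|\sum_{j=1}^r\|\rho(\phi)f_j\|_2\|h_j\|_2 .
\]
Apply Lemma~\ref{lem:count} with $|U|-\delta>r(1+\delta)$. For each large $R$ there is then
$\phi\in\mathcal B_R$ with $\|\phi\|_1=1$ and $\Pi_R\rho(\phi)f_j=0$ for all $j$. The second
inequality in \eqref{eq:count} gives $\|\phi\tw\Psi\|_1\le Ce^{-cR}$. The first inequality and
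Lemma~\ref{lem:lower} give $\|\phi\tw\Psi\|_1\ge e^{-C\eta R}$ for any fixed $\eta>0$ and large
$R$. For small $\eta$ this is a contradiction.

To see that the constant is sharp, let $0\ne\theta\in C_c^\infty(B(0,\eps))$ with $\eps<1/4$, and
put $f=\rho(\theta)\Theta\in\mathcal S(\R^d)$. By \eqref{eq:tw}, $A(f,\Theta)=\theta$ on
$B(0,\eps)$, so $f\neq0$. By \eqref{eq:cov}, $\supp A(f)\subset\Z^{2d}+\overline B(0,2\eps)$. The
nonempty set $S=\supp A(f)\cap\overline B(0,2\eps)$ thus satisfies the separation condition when
$U$ is an open cube of side $1-4\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
The convex set $a+b\overline D$ avoids $0$, so it is disjoint from its reflection. If
$b\le2^{-1/d}$, the closure of \eqref{eq:pair} has volume less than $2b^{2d}\le1/2$, and
Corollary~\ref{cor:char} applies. Now let $b>2/(1-\delta)$, and suppose that
$a+b\Omega\subset\Zo(f)$. Put $S=\supp A(f)\cap(a+b\delta\overline D)$ and
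$U=\frac12b(1-\delta)D$. Then $|U|>1$ and $S+U-U\subset a+bD$, so $S=\varnothing$ by
Theorem~\ref{thm:hartogs}. Hence $a\in\Zo(f)$, whereas $a$ does not belong to \eqref{eq:pair}.
\end{proof}

\subsection{Prescribed values}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume that $U$ is bounded. Apply Lemma~\ref{lem:count} with $|U|-\delta>2(1+\delta)$. The
Hermitian elements of $\mathcal B_R$ form a real space $X_R$ of dimension $D_1=\dim\mathcal B_R$,
which we equip with the $L^1$ norm. Put $D_2=\rank\Pi_R$, so that $D_1-2D_2\ge cR^n$. Each
Hermitian $\psi\in\mathcal S(E)$ defines $\ell_\psi\in X_R^*$ by
$\ell_\psi(\phi)=\int\phi\overline\psi$.

Let $\mathcal A_k$ be the set of such $\psi$ that agree on $U$ with $A(f)$ for some $f$ with
$\|f\|_2\le k$. For these, $\ell_\psi(\phi)=\langle\rho(\phi)f,f\rangle$. As $\rho(\phi)$ is
self-adjoint, \eqref{eq:count} gives $\|\rho(\phi)-\Pi_R\rho(\phi)\Pi_R\|\le2e^{-cR}\|\phi\|_1$.
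Take an $e^{-cR}$-net in the ball of radius $k$ of $\ran\Pi_R$. It shows that
$\{\ell_\psi:\psi\in\overline{\mathcal A_k}\}$ is covered by $(Ce^{cR})^{2D_2}$ balls of radius
$Ce^{-cR}$, where $C$ depends on $k$.

Suppose that the theorem fails. By Baire's theorem, some $\overline{\mathcal A_k}$ contains a
translate of a convex symmetric neighborhood $\mathcal O$ of $0$ in the space of Hermitian
Schwartz functions. Let $\chi$ be an even cutoff equal to $1$ on $U$. For $|w|\le CR$ and a
suitable $C'$, the function $\psi=R^{-C'}\chi\,e^{2\pi i\sigma(w,\cdot)}$ lies in $\mathcal O$, and
$\ell_\psi(\phi)=R^{-C'}\widehat\phi(w)$. By \eqref{eq:count} and the Hahn--Banach theorem,
$\{\ell_\psi:\psi\in\mathcal O\}$ therefore contains a ball of radius $R^{-C''}$. Comparing volumes
in $X_R^*$, we get
\[
R^{-C''D_1}\le(Ce^{cR})^{2D_2}(Ce^{-cR})^{D_1}.
\]
This means that $R(D_1-2D_2)\le CR^n\log R$, which is false for large $R$.
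\end{proof}

\section{Phase retrieval}\label{sec:pr}

Theorem~\ref{thm:hartogs} with $r=2$ gives a criterion for phase retrieval that does not restrict
the measure of $\Zo(w)$. The case of a single set $S_i$ is \cite[Theorem~1.1]{DJLT}, and it applies
to all the windows of Corollary~\ref{cor:char}.

\begin{corollary}
Let $w\in L^2(\R^d)$, and let $U\subset\R^{2d}$ be open with $|U|>2$. Suppose that $\Zo(w)$ is
covered by compact sets $S_i$ such that the sets $S_i+U$ are pairwise disjoint. Then $w$ does phase
retrieval.
\end{corollary}

\begin{proof}
Let $|A(f,w)|=|A(g,w)|$ and put $F=A(f)-A(g)$. Then $F\,\overline{A(w)}=0$, so by continuity $F$
vanishes on $\supp A(w)$. The sets $S_i$ are uniformly separated, so their union is closed, and it
contains $\supp F$. Each $S=S_i\cap\supp F$ satisfies the hypothesis of Theorem~\ref{thm:hartogs}
with $r=2$, and is therefore empty. Thus $A(f)=A(g)$, which means that $f$ and $g$ differ by a
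unimodular constant.
\end{proof}

\end{document}
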